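\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\eq}{\triangleq}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Random Coding Bounds\\[4pt]
on the Rate of Disjunctive Codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A cover-free $(s,\ell)$-code describes a family of sets in which any $\ell$ members have a
common point lying outside any $s$ further members. We give a short proof of the lower bound
of D'yachkov, Vorobyev, Polyanskii and Shchukin on the rate of these codes, and of its
asymptotics. The original proof enumerates types and solves an extremal problem in
$2^s+2^\ell$ variables. Here both steps are replaced by the inequality
$\Pr\{B\mid W\}\le\Pr\{B\}/\Pr\{W\}$ for a matrix with independent entries. The same argument
gives their lower bound for list-decoding disjunctive codes. All asymptotic equalities are
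proved in both directions.
\end{abstract}

\section{Notation, Definitions and Results}

A \emph{code} of length $N$ and size $t$ is a binary matrix with $N$ rows and $t$ columns. The
\emph{weight} of a column is the sum of its entries. Definitions are marked by $\eq$. For
$0<a,b<1$, the binary entropy and the Kullback distance are
\[
h(a)\eq-a\log_2a-(1-a)\log_2(1-a),\qquad
K(a,b)\eq a\log_2\frac ab+(1-a)\log_2\frac{1-a}{1-b}\ge0 .
\]

\textbf{Definition 1} \cite{mp88}.\quad
A code is a \emph{cover-free $(s,\ell)$-code} (CF $(s,\ell)$-code) if, however we choose $s$
columns and $\ell$ further columns, some row is $0$ in all of the former and $1$ in all of the
latter.

\textbf{Definition 2} \cite{dr83}.\quad
A code is a \emph{list-decoding disjunctive code} of strength $s$ and list size $L$
(LD $s_L$-code) if, however we choose $s$ columns and $L$ further columns, some row is $0$ in
all of the former and $1$ in at least one of the latter.

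If $t(N)$ is the largest size of a code of length $N$ in a given class, the \emph{rate} of the
class is $\limsup_{N\to\infty}N^{-1}\log_2t(N)$. The rates of the two classes above are
written $R(s,\ell)$ and $R_L(s)$. The case $\ell=L=1$ goes back to Kautz and
Singleton~\cite{ks64}.

\subsection{Lower bound on the rate $R(s,\ell)$ for CF $(s,\ell)$-codes}

In 1989, D'yachkov, Rykov and Rashad~\cite{drr89} bounded $R(s,1)$ from below using
independent random columns of a fixed weight. For fixed $\ell\ge2$, a lower bound of order
$s^{-\ell-1}$ was derived from other ensembles in 2002~\cite{dvmt02}. D'yachkov, Vorobyev,
Polyanskii and Shchukin extended the constant-weight method to $\ell\ge2$ in 2014~\cite{d14}
and corrected their result in 2016~\cite{d16}. Our main purpose is to reprove the corrected
theorem.
\medskip

\textbf{Theorem 1} \cite[Theorem 4]{d16}.\quad (Random coding bound $\underline R(s,\ell)$.)

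{\bf1.} {\em For $2\le\ell\le s$,
\[
R(s,\ell)\ge\underline R(s,\ell)\eq\frac1{s+\ell-1}\max_{z,u}T(z,u,s,\ell),
\]
where
\begin{multline}\label{T}
T(z,u,s,\ell)\eq\frac{su}{1-(z-u)}\log_2\frac zu
+\frac{\ell(1-z)}{1-(z-u)}\log_2\frac{1-u}{1-z}\\
+(s+\ell-1)\log_2[1-(z-u)]
\end{multline}
and the maximum is over the pairs satisfying}
\begin{equation}\label{link}
z-u=z^s(1-u)^\ell,\qquad 0<z,u<1 .
\end{equation}

{\bf2.} {\em For fixed $\ell\ge2$ and $s\to\infty$,}
\begin{equation}\label{as}
\underline R(s,\ell)=\frac{e^{-\ell}\ell^\ell\log_2e}{s^{\ell+1}}\,(1+o(1)).
\end{equation}

The bound rests on the probability that $s+\ell$ random columns of weight $\lfloor QN\rfloor$
violate Definition~1. In~\cite{d16} this probability is written as a sum over pairs of types.
The dominant term is located by Lagrange multipliers, a Hessian computation and a symmetry
argument, and is then evaluated by expanding five entropy expressions. The related
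papers~\cite{almostCF,almostLD} also use types and Lagrange multipliers, and we know of no
earlier proof of Theorem~1 without them.

Our proof starts from the fact that a column of independent, identically distributed bits,
conditioned on its weight, is uniform \emph{whatever the bias of the bits}. Thus, although all
columns of the code have the same distribution, in the analysis we may give the $s$ columns
one bias and the $\ell$ columns another. The biases $1-z$ and $1-u$ give \eqref{T} directly.
No extremal problem has to be solved, since every choice of biases gives a valid bound.

\textbf{Remark 1.}\quad
The tools are classical. Comparison of a fixed-composition distribution with a product
distribution is standard in information theory~\cite{ck}, varying the bias is the exponential
tilting of Cram\'er and Chernoff, and bad columns are removed by the usual deletion
argument~\cite{as}. The ensemble is that of~\cite{drr89}. The parametrizations, including
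\eqref{Q} below, and the test point $z=1-\ell/s$ come from~\cite{d16}. What is new is the
route to the bounds and the two-sided estimates of them. No result of~\cite{d16} is assumed.

\subsection{Lower bound on the rate $R_L(s)$ for LD $s_L$-codes}

Another choice of the two biases gives the second random coding bound of~\cite{d16}. The
upper bounds on the rates in that paper are not considered here.
\medskip

\textbf{Theorem 2} \cite[Theorem 7]{d16}.\quad (Random coding bound $\underline R_L(s)$.)

{\bf1.} {\em For $s\ge2$ and $L\ge1$,
\[
R_L(s)\ge\underline R_L(s)\eq\frac1{s+L-1}\max_{0<Q<1}A_L(s,Q),
\]
\[
A_L(s,Q)\eq\log_2\frac Q{1-y}-sK(Q,1-y)-LK\Bigl(Q,\frac{1-y}{1-y^s}\Bigr),
\]
where $y$ is the only solution\footnote{For $s=1$ there is no solution, so the formula does
not apply.} of}
\begin{equation}\label{root}
y=1-Q+Qy^s\Bigl[1-\Bigl(\frac{y-y^s}{1-y^s}\Bigr)^L\Bigr],\qquad 1-Q\le y<1 .
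\end{equation}

{\bf2.} {\em For fixed $L\ge1$ and $s\to\infty$, we have
$\underline R_L(s)=\dfrac{L\ln2}{s^2}\,(1+o(1))$.}

{\bf3.} {\em For fixed $s\ge2$,
\[
\lim_{L\to\infty}\underline R_L(s)=\log_2\Bigl[1+\frac{(s-1)^{s-1}}{s^s}\Bigr],
\]
and this limit is $\frac{\log_2e}{es}(1+o(1))$ as $s\to\infty$.}
\medskip

\textbf{Remark 2.}\quad
In~\cite{d16} the asymptotic formulas of both theorems are obtained by substituting particular
values of the parameters, which proves ``$\ge$''. We also prove ``$\le$'', by estimates that
hold for all admissible values. In particular, the maxima may be read as suprema throughout.

\section{Proofs of the Theorems}

We use only the formula $\binom N{\lfloor QN\rfloor}=2^{Nh(Q)+o(N)}$, one-variable calculus,
and the inequalities
\begin{equation}\label{ln}
1-1/v\le\ln v\le v-1,\qquad v>0 .
\end{equation}

\subsection{A random coding lemma}

Let $k\ge2$ and $G\subsetneq\{0,1\}^k$. Call an ordered $k$-tuple of columns \emph{bad} if the
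$N\times k$ matrix they form has no row in $G$. Let $R(G)$ be the rate of the codes in which no
tuple of $k$ columns with distinct indices is bad.
\medskip

\textbf{Lemma.}\quad {\em Let $0<Q,p_1,\dots,p_k<1$, and let $\delta$ be the probability that
$k$ independent bits with means $p_1,\dots,p_k$ form a word of $G$. Then}
\[
(k-1)R(G)\ge E\eq-\log_2(1-\delta)-\sum_{j=1}^kK(Q,p_j).
\]

\textbf{Proof.}\quad
We may assume $E>0$. Put $w\eq\lfloor QN\rfloor$. Fill an $N\times k$ matrix with independent
bits, of mean $p_j$ in column $j$. Let $B$ be the event that no row is in $G$, and $W$ the
event that every column has weight $w$. Given $W$, the columns are independent and uniform
among the columns of weight $w$. Hence $k$ such columns form a bad tuple with probability
\[
P=\Pr\{B\mid W\}\le\frac{\Pr\{B\}}{\Pr\{W\}}
=\frac{(1-\delta)^N}{\prod_{j=1}^k\binom Nw p_j^w(1-p_j)^{N-w}}=2^{-NE+o(N)} .
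\]
Fix $0<R<E/(k-1)$ and draw $t=\lceil2^{RN}\rceil$ independent uniform columns of weight $w$.
The expected number of bad tuples is at most $t^kP=o(t)$. Take an outcome with at most this
many, and delete one column from each bad tuple. The remaining $t-o(t)$ columns contain no bad
tuple, so $R(G)\ge R$. \quad$\square$

\subsection{Proof of Theorem 1}

\textbf{Proof of Statement 1.}\quad
Let $z,u$ satisfy \eqref{link}. Apply the lemma with $k=s+\ell$ and $G=\{0^s1^\ell\}$, giving
the first $s$ bits mean $1-z$ and the last $\ell$ bits mean $1-u$. Then $R(G)=R(s,\ell)$ and
$\delta=z^s(1-u)^\ell=z-u$. Choose
\begin{equation}\label{Q}
Q\eq\frac{1-z}{1-\delta},\qquad\text{so that}\qquad 1-Q=\frac u{1-\delta}.
\end{equation}
By the definition of $K$,
\begin{align*}
-K(Q,1-z)&=\log_2(1-\delta)+(1-Q)\log_2\frac zu,\\
-K(Q,1-u)&=\log_2(1-\delta)+Q\log_2\frac{1-u}{1-z}.
\end{align*}
Therefore
\begin{equation}\label{ET}
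E=-\log_2(1-\delta)-sK(Q,1-z)-\ell K(Q,1-u)=T(z,u,s,\ell),
\end{equation}
which proves Statement 1.
\medskip

\textbf{Proof of Statement 2.}\quad
Let $s>\ell$. Every pair \eqref{link} satisfies
\begin{equation}\label{sand}
\frac\delta{1-\delta}\Bigl(1-\frac{s\delta}z-\frac{\ell\delta}{1-u}\Bigr)
\le T\ln2\le\frac\delta{1-\delta}.
\end{equation}
For the left inequality, apply $\ln v\ge1-1/v$ to the three logarithms in \eqref{T}. For the
right one, drop the Kullback distances in \eqref{ET} and use \eqref{ln}. So it remains to see
how large $\delta$ can be.

Since $\ell\ge2$, we have $u=z-z^s(1-u)^\ell\ge z-z(1-u)^2=zu(2-u)$. Dividing by $u$ gives
$z(1-u)\le1-z$. With $c\eq(s-\ell)(1-z)$, it follows that
\begin{equation}\label{delta}
\delta=z^s(1-u)^\ell\le z^{s-\ell}(1-z)^\ell
\le\frac{e^{-c}c^\ell}{(s-\ell)^\ell}\le\frac{e^{-\ell}\ell^\ell}{(s-\ell)^\ell}.
\end{equation}
By \eqref{sand}, this proves ``$\le$'' in \eqref{as}.

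Now take $z=1-\ell/s$. Equation \eqref{link} has a root $u\in(0,z)$, because
$z-u-z^s(1-u)^\ell$ is positive at $u=0$ and negative at $u=z$. Here $1-u>\ell/s$, so
\[
\delta\ge(1-\ell/s)^s(\ell/s)^\ell=e^{-\ell}\ell^\ell s^{-\ell}(1+o(1)).
\]
Also $\ell\delta/(1-u)\le s\delta$, and $s\delta\to0$ by \eqref{delta}. Hence the bracket in
\eqref{sand} tends to $1$, which proves ``$\ge$'' in \eqref{as} and completes the proof of
Theorem~1. \quad$\square$
\medskip

\textbf{Remark 3.}\quad
For optimal pairs \eqref{delta} must be asymptotically tight, which forces $c\to\ell$. By
\eqref{Q}, the optimal relative weight is $\frac\ell s(1+o(1))$, as stated in~\cite{d16}.

\textbf{Remark 4.}\quad
The proof also explains \eqref{link}. Take arbitrary biases $1-z$ and $1-u$, put
$\delta=z^s(1-u)^\ell$, and condition a row on differing from $0^s1^\ell$. Its first $s$ bits
then have mean $(1-z)/(1-\delta)$, and its last $\ell$ bits have mean
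$(1-u-\delta)/(1-\delta)$. Equation \eqref{link} says that these means agree, and $Q$ is their
common value.

\subsection{Proof of Theorem 2}

\textbf{Proof of Statement 1.}\quad
For $0<y<1$ put
\[
x\eq y^s,\qquad q\eq\frac{1-y}{1-x}=\frac1{1+y+\dots+y^{s-1}},\qquad
\delta\eq x\,[1-(1-q)^L].
\]
Equation \eqref{root} reads $1-y=Q(1-\delta)$. This implies $y\ge1-Q$ and is equivalent to
\[
\frac1Q=\frac1q+\frac{x(1-q)^L}{1-y}.
\]
As $y$ runs over $(0,1)$, the number $q$ decreases from $1$ to $1/s$, so the right side
increases strictly and continuously from $1$ to $\infty$. Thus \eqref{root} defines a bijection
between $Q\in(0,1)$ and $y\in(0,1)$.

Apply the lemma with $k=s+L$ and $G=\{0^sb:\ b\in\{0,1\}^L,\ b\ne0^L\}$, giving the first $s$
bits mean $1-y$ and the last $L$ bits mean $q$. Then $R(G)=R_L(s)$, the probability of $G$ is
$\delta$, and
\begin{equation}\label{EA}
E=-\log_2(1-\delta)-sK(Q,1-y)-LK(Q,q)=A_L(s,Q),
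\end{equation}
which proves Statement 1.
\medskip

\textbf{Proof of Statement 2.}\quad
For every $Q$ we have $\delta\le Lqx\le L/s$. Since $q(1-x)=1-y$, inequality \eqref{ln} gives
\begin{align*}
K(Q,q)\ln2-Q\ln(1-x)&=Q\ln\frac Q{1-y}+(1-Q)\ln\frac{1-Q}{1-q}\\
&\ge(Q-1+y)+(q-Q)=qx\ge\delta/L .
\end{align*}
Insert this in \eqref{EA}, drop $K(Q,1-y)$, and use $Q(1-\delta)=1-y\le-s^{-1}\ln x$:
\[
A_L(s,Q)\ln2\le\frac\delta{1-\delta}-\delta-LQ\ln(1-x)
\le\frac{\delta^2+(L/s)\ln x\,\ln(1-x)}{1-\delta}.
\]
The function $\ln x\,\ln(1-x)$ is largest at $x=1/2$. Indeed, it is symmetric about $1/2$, and
its derivative has the sign of $(1-x)\ln(1-x)-x\ln x$, which vanishes at $0$ and $1/2$ and is
concave between them. Hence $A_L(s,Q)\le\frac{L\ln2}s(1+o(1))$ uniformly in $Q$.

Conversely, take $x=1/2$ and write $a\eq1-y=\frac{\ln2}s(1+o(1))$. Then $q=2a$,
$\delta=La+O(a^2)$ and $Q=a+O(a^2)$. So $K(Q,q)\ln2=a(1-\ln2)+O(a^2)$, while \eqref{ln} gives
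$0\le K(Q,a)\ln2\le\frac{(Q-a)^2}{a(1-a)}=O(a^3)$. By \eqref{EA}, $A_L(s,Q)=La+O(a^2)$, which
proves Statement 2.
\medskip

\textbf{Proof of Statement 3.}\quad
We have $K(Q,1-y)=-Q\log_2(1-\delta)+(1-Q)\log_2\frac{1-Q}y$, and the last term lies in
$[-1,0]$ because $1-Q\le y<1$. Thus
\begin{equation}\label{theta}
A_L(s,Q)=(sQ-1)\log_2(1-\delta)-LK(Q,q)+\theta,\qquad0\le\theta\le s .
\end{equation}
In particular, $A_L(s,Q)\le s$ if $Q\ge1/s$. Let $Q<1/s$. From $1-\delta=(1-x)+x(1-q)^L$ and
$1-x\le s(1-y)=sQ(1-\delta)$ we get
\begin{equation}\label{ratio}
(1-sQ)(1-\delta)\le(1-q)^L\le1-\delta .
\end{equation}
So replacing $1-\delta$ by $(1-q)^L$ in \eqref{theta} increases the right side by an amount
between $0$ and $-(1-sQ)\log_2(1-sQ)\le1$. Expanding $K(Q,q)$, we obtain
\begin{equation}\label{Phi}
|A_L(s,Q)-L\Phi|\le s,\qquad\Phi\eq h(Q)+Q\log_2\bigl[q(1-q)^{s-1}\bigr].
\end{equation}
The maximum of $q(1-q)^{s-1}$ is $\kappa\eq(s-1)^{s-1}/s^s$, attained at $q=1/s$. With
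$Q^*\eq\kappa/(1+\kappa)<1/s$,
\[
\Phi\le h(Q)+Q\log_2\kappa=\log_2(1+\kappa)-K(Q,Q^*).
\]
Hence $A_L(s,Q)\le L\log_2(1+\kappa)+s$ for all $Q$.

For $Q=Q^*$ and $L\to\infty$, inequality \eqref{ratio} and $q>1/s$ give $1-\delta\to0$. Then
$y\to1$, $q\to1/s$ and $\Phi\to\log_2(1+\kappa)$. By \eqref{Phi}, we conclude that
$\underline R_L(s)\to\log_2(1+\kappa)$. Finally, $\kappa=\frac1{es}(1+o(1))$ as $s\to\infty$.
This completes the proof of Theorem~2. \quad$\square$

\end{document}
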